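\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Carleman polynomials]{Asymptotics of Carleman polynomials for analytic curves with a rational exterior map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For one family of Zhukovsky curves, Dragnev, Mi\~na-D\'iaz and Northington found that the polynomials $p_n$ orthonormal over the interior of the curve behave, on a critical subregion, like $\mu^n/\sqrt n$ times a periodic function of $\log n$. We determine how far this law extends among all analytic Jordan curves whose exterior conformal map is rational. The answer depends on the non-escaping set $K$ of the Schwarz reflection, whose outermost points have modulus $\mu$. A law of this type holds if and only if $K$ meets the circle $|w|=\mu$ nontangentially, and $p_n$ then has a complete asymptotic expansion with coefficients periodic in $\log n$. No hyperbolicity or periodicity is assumed. The condition holds for all maps of degree two and for maps of any degree with nonnegative Laurent coefficients, which include the level curves of hypocycloids. It fails for certain maps of degree four. For every rational map we also find the exact order of $p_n$ in the mean square.
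\end{abstract}
\maketitle

\section{Introduction and new results}

The asymptotic theory of polynomials orthogonal with respect to area goes back to Carleman \cite{Carleman}, and its classical part is presented in Suetin's monograph \cite{Suetin}. Outside the domain of orthogonality and close to its boundary, these polynomials are now understood in considerable generality; see, for example, \cite{BS,HW,MW}. Much less is known deep inside the domain, which is where this paper is concerned.

Let $L_1$ be an analytic Jordan curve with interior $G_1$ and exterior $\Omega_1\ni\infty$. The Carleman polynomials $p_n$, of degree $n$ and with positive leading coefficient, are determined by
\[
\frac1\pi\int_{G_1}p_n(z)\overline{p_m(z)}\,dxdy=\delta_{n,m}.
\]
We follow the notation of \cite{DM,DMN}. Thus
\[
\T_r:=\{|w|=r\},\qquad \Delta_r:=\{r<|w|\le\infty\},\qquad \D_r:=\{|w|<r\},
\]
and $\psi:\Delta_1\to\Omega_1$ is the conformal map with $\psi(\infty)=\infty$ and $\psi'(\infty)>0$. It continues univalently to a maximal $\Delta_\rho$, $\rho<1$, and its inverse is $\phi$. Carleman's theorem says that $p_n\sim\sqrt{n+1}\,\phi'\phi^n$ on $\psi(\Delta_\rho)$.

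To go further in, fix a conformal map $\varphi$ of $G_1$ onto $\D_1$. Let $\mu\geq0$ be least such that $\varphi\circ\psi$ has a meromorphic continuation $h=h_\varphi$ to $\mu<|w|\le1$, and put
\[
\Sigma_0:=\{z\in G_1: h(w)\ne\varphi(z)\text{ for }\mu<|w|<1\}.
\]
We write $\Sigma_0^\circ$ for the interior of $\Sigma_0$. The only fact about orthogonality that we shall use is the following representation \cite[Proposition 1.1]{DMN}, which originates in \cite{M}.

\begin{proposition}\label{rep}
Let $\rho<r<1$. For all large $n$,
\[
p_n(z)=\frac{\sqrt{n+1}\,\varphi'(z)}{2\pi i}\oint_{\T_1}\frac{w^n(1+\varepsilon_n(w))\,dw}{h(w)-\varphi(z)},\qquad z\in G_1,
\]
where $\varepsilon_n$ is analytic in $\D_{1/r}$ and is $O(r^{2n})$ locally uniformly there.
\end{proposition}

For $z\in G_1\setminus\Sigma_0$, the integral is governed by finitely many poles. In this way Dragnev and Mi\~na-D\'iaz \cite{DM} extended Carleman's formula to a maximal open set. On $\Sigma_0$ they proved that $\limsup|p_n|^{1/n}=\mu$. Anything finer requires knowledge of the singularities of $h$ on $\T_\mu$. The case in which, roughly, $\psi(\Delta_\rho)$ has a piecewise analytic boundary is studied in \cite{M}. A different type of singularity was analyzed by Dragnev, Mi\~na-D\'iaz and Northington \cite{DMN} for
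\begin{equation}\label{zhuk}
\psi(w)=Rw-1+(Rw-1)^{-1},\qquad R>2.
\end{equation}
They proved that on $\Sigma_0^\circ$, up to an error $O(1/n)$, the quantity $\sqrt n\,\mu^{-n}p_n(z)$ is a periodic function of $\log n$, and that a subsequence converges exactly when $\log_{\mu^4}n_k$ converges modulo $1$. They remarked that such singularities seem to be common, and named the level curves of the three-cusped hypocycloid as an instance. Henegan and Mi\~na-D\'iaz \cite{HM} later found similar oscillations for a disk with circular holes. Both proofs sum explicit series over orbits of M\"obius transformations, and no such description is available for a general rational $\psi$.

\emph{From now on, $\psi$ is any rational exterior map of degree at least two.} Define
\[
V:=\{w\in\D_1:\psi(w)\in\Omega_1\},\qquad F(w):=1\big/\,\overline{\phi(\psi(w))},\quad w\in V,
\]
and let $K$ be the set of points at which all iterates $F^k$ are defined. The set $K$ is nonempty and compact, and we put $d(w):=\dist(w,K)$. Backward orbits of $F$ already occur in \cite[Proposition 6]{DM}. The map $F$ is conjugate to the Schwarz reflection of the quadrature domain $\Omega_1$, and the dynamics of such reflections is studied in \cite{LM,LLMM}. The set $K$ plays the part of a filled Julia set.

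We call $K$ \emph{nontangential} if there are a finite set $A\subset\T_\mu$ and an $\epsilon>0$ with
\begin{equation}\label{stolz}
\mu-|w|\ge\epsilon\dist(w,A),\qquad w\in K.
\end{equation}
This purely geometric condition forces $h$ to be self-similar at its first singularities.

\begin{proposition}\label{selfsim}
\textup{(a)} The function $h$ extends meromorphically to $\D_1\setminus K$, and $\mu=\max_{w\in K}|w|$. If $\Sigma_0\neq\emptyset$, then $\mu>0$.

\textup{(b)} Suppose that $\mu>0$ and that $K$ is nontangential, and let $a_1,\dots,a_J$ be the points of $K\cap\T_\mu$. For each $j$ there are a number $\Lambda_j>1$, a function $\sigma_j(t)=t+O(t^2)$ analytic at $0$, and a nonconstant function $\cH_j$ meromorphic in a sector $|\arg t|<\vartheta_0$, $\vartheta_0>\pi/2$, such that in this sector
\[
\cH_j(\Lambda_jt)=\cH_j(t),\qquad h\big(a_je^{\sigma_j(t)}\big)=\cH_j(t)\quad\text{for small }t.
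\]
\end{proposition}

The positive multiplicative periods of $\cH_j$ form a cyclic group, and we take $\Lambda_j>1$ to be its generator. Define polynomials $P_{j,0}=1,P_{j,1},\dots$ by
\begin{equation}\label{P}
\sigma_j'(\epsilon y)\exp\Big(\frac{\sigma_j(\epsilon y)}{\epsilon}-y\Big)=\sum_{\ell\ge0}P_{j,\ell}(y)\epsilon^\ell .
\end{equation}
Let $\cC_\vartheta$ be the contour made of two rays that runs from $\infty e^{-i\vartheta}$ through $0$ to $\infty e^{i\vartheta}$, and set
\begin{equation}\label{chi}
\chi_{j,\ell}(x,z):=\frac{\varphi'(z)}{2\pi i}\int_{\cC_\vartheta}\frac{P_{j,\ell}(y)e^y\,dy}{\cH_j(y/x)-\varphi(z)},\qquad x>0,\ z\in\Sigma_0^\circ.
\end{equation}
Here $\vartheta>\pi/2$ is so close to $\pi/2$ that the denominator stays away from zero for $|\arg y|\le\vartheta$; we shall see that this is possible. These functions are analytic in $z$ and satisfy $\chi_{j,\ell}(\Lambda_jx,z)=\chi_{j,\ell}(x,z)$. Our main result is the following.

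\begin{theorem}\label{main}
Suppose that $\Sigma_0^\circ\ne\emptyset$. The following are equivalent.
\begin{enumerate}
\item[(a)] The set $K$ is nontangential.
\item[(b)] For some $z\in\Sigma_0^\circ$ there are finitely many real numbers $\theta_j$ and bounded, uniformly continuous functions $g_j$ on $\R$ such that
\[
\sqrt{n+1}\,\mu^{-n}p_n(z)=\sum_je^{in\theta_j}g_j(\log(n+1))+o(1).
\]
\end{enumerate}
When they hold, for every $M\ge1$ we have
\begin{equation}\label{expansion}
p_n(z)=\frac1{\sqrt{n+1}}\Bigg(\sum_{j=1}^Ja_j^{n+1}\sum_{\ell=0}^{M-1}\frac{\chi_{j,\ell}(n+1,z)}{(n+1)^\ell}+O\Big(\frac{\mu^n}{n^M}\Big)\Bigg)
\end{equation}
locally uniformly on $\Sigma_0^\circ$. For every $j$ and every $z\in\Sigma_0^\circ$, the $1$-periodic function $q\mapsto\chi_{j,0}(\Lambda_j^q,z)$ is nonconstant and has mean zero.
\end{theorem}

When $K$ has a single outermost point, we can describe the convergent subsequences and the zeros. Let $Z$ be the set of points each of whose neighborhoods contains zeros of infinitely many $p_n$.

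\begin{theorem}\label{subseq}
Suppose that $\Sigma_0^\circ\neq\emptyset$, that $K$ is nontangential, and that $J=1$. Put $f_q:=\chi_{1,0}(\Lambda_1^q,\cdot)$ for $0\le q<1$. On every component of $\Sigma_0^\circ$, the functions $f_q$ are pairwise distinct and none vanishes identically. A subsequence $\{\sqrt{n_k}\,a_1^{-n_k-1}p_{n_k}\}$ converges normally on $\Sigma_0^\circ$ if and only if $\log_{\Lambda_1}n_k$ converges modulo $1$ to some $q\in[0,1)$, and its limit is then $f_q$. Moreover,
\[
Z\cap\Sigma_0^\circ=\{z\in\Sigma_0^\circ:f_q(z)=0\text{ for some }q\}.
\]
If $L_1$ is symmetric about the real axis, then $\R\cap\Sigma_0^\circ\subset Z$.
\end{theorem}

\begin{remark}
If $\deg\psi=2$, then $K$ is a single point (Lemma \ref{size}), so it is nontangential and $J=1$. For \eqref{zhuk} one has $\Lambda_1=\mu^{-4}$, and the case $M=1$ of \eqref{expansion}, evaluated by residues, is \cite[Theorem 1.3]{DMN}. In \cite[Remark 2]{DMN}, numerical evidence is reported that $Z$ meets $\Sigma_0^\circ$ for some values of $R$. By Theorem \ref{subseq}, $Z$ contains the whole nonempty set $\R\cap\Sigma_0^\circ$ for every $R>2$.
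\end{remark}

Next we give an explicit class, containing \eqref{zhuk} and maps of every degree, in which \eqref{stolz} always holds.

\begin{theorem}\label{positive}
Suppose that $\psi(w)=c\,\big(w+b_0+\sum_{k\ge1}b_kw^{-k}\big)$, where $b_k\ge0$ for $k\ge1$ and $b_k>0$ for some $k\ge2$. Then $\mu$ is the unique solution in $(0,1)$ of
\begin{equation}\label{mueq}
\sum_{k\ge1}b_k\frac{\mu^{-k}-\mu^k}{\mu^{-1}-\mu}=1,
\end{equation}
and $\Sigma_0=G_1\setminus\psi(\Delta_\mu)$. The set $K$ is nontangential, with $J=\gcd\{k+1:k\geq 1,\ b_k>0\}$ and $a_j=\mu e^{2\pi ij/J}$. Every $\cH_j$ has the period $\lambda^2$, where $\lambda:=-\mu^2\psi'(\mu)/\psi'(1/\mu)>1$.
\end{theorem}

\begin{remark}
The level curves of hypocycloids correspond to $\psi(w)=c(w+bw^{-m})$, with $m\ge2$ and $0<b<1/m$. The $m+1$ solutions of $\psi(w)=z$ have a product of modulus $b$, and their moduli are equal when $z=0$. Hence $\Sigma_0^\circ\neq\emptyset$ if and only if $b<\mu^{m+1}$. By \eqref{mueq} this means $\mu^2+\mu^4+\dots+\mu^{2m}>1$, which holds for $b$ near $1/m$. For the curve $\{w+1/(2w^2):|w|=R\}$, $R>1$, of \cite[Remark 3]{DMN}, we get
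\[
\mu=R^3-\sqrt{R^6-1},\qquad J=3,\qquad \lambda=\frac{2+\mu^2}{1+2\mu^2}.
\]
The region $\Sigma_0^\circ$, on which \eqref{expansion} holds, is present exactly when $4R^6<2+\sqrt5$.
\end{remark}

It is natural to hope that the log-periodic law holds for every rational $\psi$. This is false.

\begin{theorem}\label{counter}
Let $e_0=3\delta$, $e_1=(1+2i)\delta$, $e_2=(-1+2i)\delta$, and
\[
\psi(w)=w+\delta^3\sum_{j=0}^2\frac{e^{i\gamma_j}}{w-e_j},\qquad
\gamma_0=\frac\pi2+\alpha,\quad\gamma_1=\frac\pi2-\frac1{10},\quad\gamma_2=\frac\pi2+\frac1{10}.
\]
If $\delta>0$ is small enough, then for all but countably many $\alpha\in[-\frac1{20},\frac1{20}]$ the set $\Sigma_0^\circ$ is nonempty and $K$ is not nontangential. In particular, a representation as in Theorem \ref{main}(b) holds at no point of $\Sigma_0^\circ$.
\end{theorem}

Our last result gives the size of $p_n$ on $\Sigma_0^\circ$ with no condition on $K$. The symbol $\asymp$ means that the ratio of the two sides stays between two positive constants.

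\begin{theorem}\label{mean}
For every $z\in\Sigma_0^\circ$,
\[
\sum_{n=0}^\infty\frac{|p_n(z)|^2}{s^{2n}}\asymp\int_0^{2\pi}\frac{d\theta}{\dist(se^{i\theta},K)}\qquad\text{as }s\downarrow\mu.
\]
In particular, $\limsup_{n\to\infty}\sqrt n\,\mu^{-n}|p_n(z)|>0$.
\end{theorem}

We do not treat the boundary of $\Sigma_0$, and we do not know whether \eqref{stolz} can fail in degree three.

\begin{remark}
The idea that a repelling fixed point produces log-periodic Taylor coefficients is found in Odlyzko \cite{O}, and our passage from Proposition \ref{selfsim}(b) to \eqref{expansion} is singularity analysis in the sense of \cite{FO}. Lemma \ref{corner} and Theorem \ref{counter} have linear precedents in work on the extreme points of self-similar sets \cite{CW,TD,Vass}. In particular, the observation that a periodic extreme point admits no rotation appears in \cite{Vass}. In our setting $F$ need not be expanding, and it may have critical points on $K$.
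\end{remark}

In Section 2 we continue $h_\varphi$ to the complement of $K$, estimate its oscillation near $K$, and prove that an outermost corner of $K$ is eventually periodic. This yields Proposition \ref{selfsim}. Section 3 contains four lemmas that connect $h_\varphi$ with its Laurent coefficients. The theorems are proved in Section 4.

\section{Meromorphic continuation of $h_\varphi$}

Let $D:=\deg\psi-1$ and $\eta(w):=1/\overline w$, and let $B(w,r)$ be the open disk of center $w$ and radius $r$. For Koenigs' linearization theorem and basic potential theory we refer to \cite{Milnor,Ransford}.

Since $\psi$ is univalent in $\Delta_\rho$, we have $V\subset\overline\D_\rho$, and $\psi^{-1}(\Omega_1)$ is the disjoint union of $V$ and $\Delta_1$. Hence $F:V\to\D_1$ is a proper antianalytic map of degree $D$. The components of $V$ need not be simply connected. Put $V_0:=\D_1$ and $V_{k+1}:=F^{-1}(V_k)$. Then $F^k:V_k\to\D_1$ is proper, and
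\[
\overline V_{k+1}\subset V_k,\qquad K=\bigcap_kV_k,\qquad F^{-1}(K)=K.
\]
For $w\in V_k\setminus V_{k+1}$ we write $N(w):=k$.

The function $h_0:=\varphi\circ\psi$ is analytic near $\overline\D_1\setminus V=\psi^{-1}(\overline G_1)$. By the reflection principle for $\varphi$, it satisfies $h_0=\eta\circ h_0\circ F$ at the points of $V$ near $\partial V$. Therefore the formulas
\[
h:=\eta^k\circ h_0\circ F^k\quad\text{on }V_k\setminus V_{k+1},\qquad k\ge0,
\]
where $\eta^k$ is the $k$th iterate, fit together. They define a meromorphic, locally nonconstant function on $\D_1\setminus K$, with $h\circ F=\eta\circ h$ on $V\setminus K$. As $|h(w)|\ge1$ when $N(w)$ is odd, for $z\in G_1$ we have
\begin{equation}\label{solutions}
h(w)=\varphi(z)\iff N(w)\text{ is even and }\psi\big(F^{N(w)}(w)\big)=z.
\end{equation}

\begin{lemma}\label{size}
If $D=1$, then $K$ is a single point $a$, and $(F^2)'(a)>1$. If $D\ge2$, then $K$ has positive capacity and no isolated points.
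\end{lemma}

\begin{proof}
If $D=1$, then $F^{-2}$ maps $\D_1$ conformally onto a relatively compact subset of itself. By the Schwarz lemma, $K$ is a repelling fixed point $a$ of $F^2$. Since $F(a)=a$, its multiplier is $|\partial F/\partial\overline w(a)|^2$, which is positive.

For $D\ge2$ we follow Brolin \cite{Brolin}. Let $v\in V$ have the preimages $w_1,\dots,w_D\in V_2$. The function $\overline{(F(x)-v)}/\prod_i(x-w_i)$ is analytic in $V$, so the maximum principle gives
\[
\prod_i|x-w_i|\ge c\,|F(x)-v|,\qquad x\in V,\qquad c:=\tfrac12\dist(V_2,\partial V)^D.
\]
Fix $v_0\in V\setminus K$. Let $\nu_k$ be the normalized counting measure of $F^{-k}(v_0)$, with multiplicities, and let $m_k:=\inf_{x\in K}\int\log|x-w|\,d\nu_k(w)$. Then $m_{k+1}\ge(m_k+\log c)/D$, so $m_k$ is bounded below. A weak limit $\nu$ of the $\nu_k$ is supported on $K$, and by upper semicontinuity $\int\log|x-w|\,d\nu(w)$ is bounded below on $K$. Thus $K$ has positive capacity.

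Suppose that $b$ is isolated in $K$. A small circle about $b$ misses $V_k$ for large $k$, so the component $W$ of $V_k$ containing $b$ meets $K$ only at $b$. Since $F^k(W)=\D_1$, this gives $K=\{F^k(b)\}$, a contradiction.
\end{proof}

Let $U$ be the component of $\D_1\setminus K$ adjacent to $\T_1$. Each component of $U\cap V$ has boundary points on $\partial V$, so its image under $F$ comes arbitrarily close to $\T_1$. Hence $F(U\cap V)\subset U$.

For $D\ge2$, let $u$ be the harmonic measure of $\T_1$ in $U$. It tends to $0$ quasi-everywhere on $\partial U\cap K$, and $0<u<1$ by Lemma \ref{size}. Let $0<\kappa_1\le\kappa_2<1$ be its minimum and maximum on the compact set $U\cap\partial V$. The extended maximum principle gives $u\le\kappa_2\,u\circ F$ on $U\cap V$, and so
\begin{equation}\label{decay}
u\le\kappa_2^k\quad\text{on }U\cap V_k.
\end{equation}

We write $h^\#:=|h'|/(1+|h|^2)$, and $dA$ for area measure.

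\begin{lemma}\label{osc}
There are $C,c>0$ such that for all $w\in U$ sufficiently close to $K$,
\[
h^\#(w)\le\frac C{d(w)}\qquad\text{and}\qquad\int_B(h^\#)^2\,dA\ge c
\]
for every disk $B\subset B(w,d(w)/2)$ of radius $d(w)/4$.
\end{lemma}

\begin{proof}
Note that $N=N(w)\to\infty$ as $d(w)\to0$. We first find an integer $p\geq1$ such that, for $w\in U$ close to $K$,
\begin{equation}\label{whitney}
B(w,d(w)/2)\subset V_{N-p}.
\end{equation}
If $D=1$, linearization at $a$ shows that $V_k$ lies between two disks about $a$ of radii comparable to $(F^2)'(a)^{-k/2}$, and \eqref{whitney} follows.

Let $D\ge2$. Put $\epsilon_k:=2\kappa_2^{N-k}/\kappa_1$, and choose $p$, independently of $N$, so that $\sum_{k<N-p}\epsilon_k\le1/2$. Let $r_0:=d(w)$ and $r_{k+1}:=(1-\epsilon_k)r_k$. Suppose that $k<N-p$ and that $B(w,r_k)\subset U\cap V_k$, as is true for $k=0$. On this disk $u\circ F^k$ is positive and harmonic, and by \eqref{decay} it is at most $\kappa_2^{N-k}$ at the center. By Harnack's inequality it is less than $\kappa_1$ on $B(w,r_{k+1})$. The connected set $F^k(B(w,r_{k+1}))$ therefore misses $\partial V$. As it contains $F^k(w)\in V$, we get $B(w,r_{k+1})\subset V_{k+1}$. Since $r_{N-p}\ge d(w)/2$, this proves \eqref{whitney}.

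Now let $w_k\in U$ with $d_k:=d(w_k)\to0$. Both estimates follow if we show that a subsequence of $h(w_k+d_kx)$ converges normally on $\D_{1/2}$ to a nonconstant function. Put $n_k:=N(w_k)-p$. By \eqref{whitney} and Montel's theorem, we may assume that the $n_k$ have the same parity and that $F^{n_k}(w_k+d_kx)\to\Psi(x)$ on $\D_{1/2}$. We have $\Psi(0)\in\overline V_p\setminus V_{p+1}$, so by Hurwitz's theorem $\Psi$ takes its values in $\D_1\setminus K$. Thus $h(w_k+d_kx)$ tends to $h\circ\Psi$ or to $\eta\circ h\circ\Psi$, and it remains to see that $\Psi$ is not constant.

Suppose that $\Psi\equiv v$. The map $F$ has finitely many critical points outside $K$, and each has a finite orbit. Choose a disk $B_0\subset\D_1\setminus K$ centered at $v$ that meets these orbits at most at $v$. Let $W_k$ be the component of $F^{-n_k}(B_0)$ containing $w_k$. The proper map $F^{n_k}:W_k\to B_0$ is branched at most over $v$. Hence $W_k$ is simply connected, and the map is equivalent to $x\mapsto x^m$ on $\D_1$. An orbit outside $K$ visits each critical point at most once, so $m$ is bounded independently of $k$. The image of $B(w_k,d_k/4)$ shrinks to $v$, so this disk lies in $W_k$ for large $k$, and its hyperbolic diameter in $W_k$ tends to $0$. However, $W_k$ omits a point of $K$ at distance $d_k$ from $w_k$. By Koebe's theorem its hyperbolic density on that disk is at least a constant times $1/d_k$. This is a contradiction.
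\end{proof}

\begin{proof}[Proof of Proposition \ref{selfsim}(a)]
Let $a\in K$ have maximal modulus. Our construction gives $\mu\le|a|$. If $\mu<|a|$, then $h^\#$ is bounded on $|a|<|w|<1$, contrary to Lemma \ref{osc} at the points $(1+1/k)a$. If $\mu=0$, then $K=\{0\}$, and each $z\in G_1$ has a preimage under $\psi$ in $\D_1\setminus V\subset\D_1\setminus\{0\}$. So $\Sigma_0=\emptyset$.
\end{proof}

The next lemma is the source of the periodicity.

\begin{lemma}\label{corner}
Let $\mu>0$ and $a\in K\cap\T_\mu$. Suppose that near $a$ the set $K$ lies in a closed sector with vertex $a$ and opening less than $\pi$. Then there is an even $l$ such that $(F^l)'(a)\ne0$ and $b:=F^l(a)$ is periodic. For every even period $q$ of $b$, the multiplier $(F^q)'(b)$ is real and greater than $1$.
\end{lemma}

\begin{proof}
By Lemma \ref{size} we may assume $D\ge2$. Let $r_k:=\dist(a,\partial V_k)$. On $\mu<|w|<1$ the maximum principle gives $u(w)\ge\log(|w|/\mu)/\log(1/\mu)$. Comparing this with \eqref{decay} along the radius through $a$, we find $r_k=O(\kappa_2^k)$. So if $\kappa_2<\kappa<1$, then $r_{k+1}\le\kappa r_k$ for infinitely many $k$. For these $k$, consider the maps
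\[
\Psi_k:\D_1\to\D_1,\qquad\Psi_k(x):=F^k(a+r_kx).
\]
We have $b_k:=\Psi_k(0)\in K$, while $\Psi_k(\overline\D_\kappa)$ meets $\partial V$. Hence, along a subsequence of constant parity to which we now restrict $k$, the $\Psi_k$ converge to a nonconstant analytic or antianalytic map $\Psi$, with $\Psi(0)\in K$.

By hypothesis there is an open sector $\mathcal S$ with vertex $0$ and opening greater than $\pi$ such that $\Psi_k(\mathcal S\cap\D_1)$ misses $K$ for large $k$. By Hurwitz's theorem so does $\Psi(\mathcal S\cap\D_1)$. If $0$ were a critical point of $\Psi$, this image would contain a punctured neighborhood of $\Psi(0)$, contrary to Lemma \ref{size}. So the differential $\mathcal L$ of $\Psi$ at $0$ is a similarity.

Fix a closed sector $\mathcal S'$ with vertex $0$ and opening less than $\pi$ that is slightly wider, on both sides, than $\mathcal L(\C\setminus\mathcal S)$. For large $k$ and $k'$ we have $b_{k'}=\Psi_k(x)$ with $x$ small, and $x\notin\mathcal S$ because $b_{k'}\in K$. Since $\Psi_k(x)-b_k=\mathcal Lx+o(|x|)$ as $k\to\infty$ and $x\to0$, it follows that $b_{k'}-b_k\in\mathcal S'$. Exchanging $k$ and $k'$ gives $b_k-b_{k'}\in\mathcal S'$. Hence $b_k=b_{k'}$, and $a$ is eventually periodic.

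Along the subsequence, the differential of $F^k$ at $a$ has norm asymptotic to $\|\mathcal L\|/r_k$, which tends to infinity. Therefore the orbit of $a$ contains no critical point, and the cycle is repelling. Choose an even $l$ with $b=F^l(a)$ on the cycle. Near $b$ the set $K$ again lies in a sector of opening less than $\pi$. Let $\Lambda:=(F^q)'(b)$. As $b$ is not isolated, in a Koenigs coordinate at $b$ the set $K$ contains a sequence $\{t\Lambda^{-j}\}_{j\ge0}$ with $t\ne0$. The tail of this sequence can stay in such a sector only if $\Lambda>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{selfsim}(b)]
By \eqref{stolz}, Lemma \ref{corner} applies at $a=a_j$. Let $\tau$ be $F^l$ followed by a Koenigs coordinate of $F^q$ at $b$, normalized so that $\tau'(a)=1/a$. Then $\tau^{-1}(t)=ae^{\sigma_j(t)}$ with $\sigma_j(t)=t+O(t^2)$. By \eqref{stolz}, there is $\vartheta_0>\pi/2$ such that $\cH_j:=h\circ\tau^{-1}$ is meromorphic for small $t$ with $|\arg t|<\vartheta_0$. Since $h\circ F^2=h$, we have $\cH_j(\Lambda t)=\cH_j(t)$ with $\Lambda=(F^q)'(b)>1$. This equation extends $\cH_j$ to the whole sector.
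\end{proof}

\section{Auxiliary lemmas}

For $z\in\Sigma_0^\circ$ we put
\[
H_z(w):=\frac1{h(w)-\varphi(z)},\qquad c_n(z):=\frac1{2\pi i}\oint_{\T_1}w^nH_z(w)\,dw.
\]
The function $H_z$ is analytic on $\mu<|w|\le1$. There it differs from $\sum_{n\ge0}c_n(z)w^{-n-1}$ by a function analytic on $\overline\D_1$.

\begin{lemma}\label{reduce}
Let $E\subset\Sigma_0^\circ$ be compact and let $\rho<r<1$. Uniformly for $z\in E$ and $\mu<|w|<1$, we have $H_z(w)=O(1)$, $|H_z'(w)|\asymp h^\#(w)$, and
\begin{equation}\label{pc}
p_n(z)=\sqrt{n+1}\,\varphi'(z)\big(c_n(z)+O(r^{2n}\mu^n)\big).
\end{equation}
\end{lemma}

\begin{proof}
On the annulus, $h$ omits $\varphi(\Sigma_0)$, which is a neighborhood of $\varphi(E)$. Hence $|h-\varphi(z)|^2\asymp1+|h|^2$, and the first two claims follow. For \eqref{pc}, move the integral of $w^n\varepsilon_nH_z$ in Proposition \ref{rep} to $\T_s$ and let $s\downarrow\mu$.
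\end{proof}

In the rest of this section we drop the index $j$ from $\sigma_j$, $P_{j,\ell}$, $\cH_j$ and $\Lambda_j$.

\begin{lemma}\label{hankel}
Let $\pi/2<\vartheta<\pi$, and let $t_0>0$ be small enough. For every $M\ge1$ and every bounded measurable $g$ on $\cC_\vartheta$, as $x\to\infty$,
\[
x\int_{\cC_\vartheta\cap\D_{t_0}}e^{x\sigma(t)}\sigma'(t)g(t)\,dt=\sum_{\ell=0}^{M-1}x^{-\ell}\int_{\cC_\vartheta}P_\ell(y)e^yg(y/x)\,dy+O\big(x^{-M}\sup|g|\big).
\]
\end{lemma}

\begin{proof}
Substitute $t=y/x$. The integrand becomes $e^yg(y/x)$ times the left side of \eqref{P} at $\epsilon=1/x$. The exponent in \eqref{P} is $y\,\widetilde\sigma(\epsilon y)$, where $\widetilde\sigma(t):=\sigma(t)/t-1=O(t)$. So for $|\epsilon y|\le t_0$, the $M$th derivative in $\epsilon$ of the left side of \eqref{P} is $O((1+|y|)^{2M}e^{Ct_0|y|})$, with $C$ independent of $M$. Take $Ct_0<|\cos\vartheta|/2$ and apply Taylor's formula. The remainder contributes $O(x^{-M}\sup|g|)$, and extending the other integrals to $|y|\geq t_0x$ produces an exponentially small error.
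\end{proof}

\begin{lemma}\label{abel}
Let $\beta_n=\sum_je^{in\theta_j}g_j(\log(n+1))+o(1)$, with $\theta_j$ and $g_j$ as in Theorem \ref{main}(b). For $s>0$ and real $\theta$,
\[
s\sum_{n\ge0}\beta_ne^{-n(s+i\theta)}\to0\qquad\text{as}\qquad\frac s{\min_j|e^{i\theta}-e^{i\theta_j}|}\to0.
\]
\end{lemma}

\begin{proof}
In this limit $s\to0$ and $s\sum e^{-ns}=O(1)$. So the term $o(1)$ is negligible, and by uniform approximation it suffices to treat $\beta_n=e^{in\theta_1}g(\log(n+1))$ with $g$ bounded and Lipschitz. Fix $0<\epsilon<1$. The indices $n\le\epsilon/s$ contribute $O(\epsilon+s)$. For $n>\epsilon/s$, the sequence $g(\log(n+1))e^{-ns}$ has total variation $O(1/\epsilon)$. By summation by parts, these indices contribute $O\big(s/(\epsilon|e^{i\theta}-e^{i\theta_1}|)\big)$.
\end{proof}

In \cite{DMN} the limit functions are told apart by applying Stirling's formula to their Fourier coefficients. Those coefficients are not explicit here, so we use a natural boundary instead. Let $X$ be the compact set $\cH(\{t\ne0:\Re t\ge0\})\subset\overline\C$. For $x>0$ and $\zeta\in\C\setminus X$, put
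\[
I(x,\zeta):=\frac1{2\pi i}\int_{\cC_\vartheta}\frac{xe^{xt}\,dt}{\cH(t)-\zeta},
\]
where $\vartheta>\pi/2$ is such that $\cH\ne\zeta$ on $|\arg t|\le\vartheta$. This function is analytic in $\zeta$.

\begin{lemma}\label{distinct}
Let $x,x'>0$ and $\beta\in\{0,1\}$. If $I(x,\cdot)=\beta I(x',\cdot)$ on a component $O$ of $\C\setminus X$, then $\beta=1$ and $x/x'$ is an integer power of $\Lambda$.
\end{lemma}

\begin{proof}
Since $X$ has interior points, $\partial O$ is uncountable. Since $\cH$ is open, $\partial O$ lies in $Y:=\cH(i\R\setminus\{0\})$, a union of two closed analytic curves. After discarding countably many points, we can choose $\zeta_0\in\partial O$ that is not a critical value of $\cH$ and near which $Y$ is a simple analytic arc.

Let $Q$ be a small disk about $\zeta_0$. Let $t_1,\dots,t_m$ be the branches of $\cH^{-1}$ on $Q$ with $t_j(\zeta_0)\in i\R$, one from each class modulo powers of $\Lambda$. They map $Y\cap Q$ into $i\R$. One side $Q^-$ of this arc lies in $O$, and every $t_j$ maps $Q^-$ into $\Re t<0$. As $\zeta_0\in\partial X$, the equation $\cH=\zeta_0$ has no solution with $\Re t>0$. So we can fix $\vartheta>\pi/2$ and shrink $Q$ so that, for $\zeta\in Q$, the solutions of $\cH=\zeta$ in $|\arg t|\le\vartheta$ are exactly the points $\Lambda^kt_j(\zeta)$, and none lies on $\cC_\vartheta$.

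For $\zeta\in Q^-$, the residue theorem shows that $I(x,\zeta)$ equals the integral over this fixed contour plus
\[
\sum_{j=1}^m\sum_{k\in\mathbb Z}x\Lambda^kt_j'(\zeta)e^{x\Lambda^kt_j(\zeta)}.
\]
That integral and the sum over $k<0$ are analytic on all of $Q$. After one integration, the hypothesis therefore implies that
\[
W(\zeta):=\sum_{j=1}^m\sum_{k\ge0}\Big(e^{x\Lambda^kt_j(\zeta)}-\beta e^{x'\Lambda^kt_j(\zeta)}\Big),\qquad\zeta\in Q^-,
\]
continues analytically to $Q$.

Use $v:=-it_1(\zeta)$ as a coordinate and write $t_j=iy_j(v)$. The $y_j$ are real for real $v$, their derivatives do not vanish, and $y_1(v)=v$. Let $\xi$ be a smooth function supported in a small real interval of this chart, with $\int\xi=1$. Then $\int\xi(v)W(v)e^{-ix\Lambda^lv}dv\to0$ as $l\to\infty$. This integral is the sum of the terms
\begin{equation}\label{terms}
\int\xi(v)\exp\big\{i\big(x^*\Lambda^ky_j(v)-x\Lambda^lv\big)\big\}\,dv,
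\end{equation}
taken with coefficient $1$ for $x^*=x$ and $-\beta$ for $x^*=x'$. To justify termwise integration, replace $W(v)$ by $W(v+i\epsilon)$; for fixed $l$, integration by parts bounds the $k$th terms by $O(\Lambda^{-k})$, uniformly as $\epsilon\downarrow0$.

If $|k-l|$ exceeds a suitable constant, integration by parts shows that \eqref{terms} is $O(\Lambda^{-\max(k,l)})$. These terms add up to $O(l\Lambda^{-l})$. For each of the finitely many other values of $k-l$, the phase is $\Lambda^l$ times a fixed real analytic function, so \eqref{terms} tends to $0$ unless that function is constant.

If it is constant, then $y_j(v)=cv+b$, with $c=x\Lambda^{l-k}/x^*$ and $b$ real. Hence $\cH(ct+ib)=\cH(t)$ for $\Re t>0$. If $b\ne0$, the nonconstant periodic function $\cH$ would have a limit as $t\downarrow0$, which is impossible. So $b=0$, the number $c$ is a power of $\Lambda$, and \eqref{terms} equals $1$. This case does occur, with coefficient $1$, for $j=1$, $k=l$ and $x^*=x$. As the total tends to $0$, it must also occur with a negative coefficient. That gives $\beta=1$ and $x/x'\in\Lambda^{\mathbb Z}$.
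\end{proof}

\section{Proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (a), and let $E\subset\Sigma_0^\circ$ be compact. If $\Re t>0$, then $a_j\exp\sigma_j(\Lambda_j^{-k}t)$ lies in $\mu<|w|<1$ for large $k$. By Lemma \ref{reduce}, $|\cH_j(t)-\varphi(z)|$ is therefore bounded below for $\Re t>0$ and $z\in E$. By continuity and periodicity, it is bounded below on a sector $|\arg t|\le\vartheta$ with $\vartheta>\pi/2$. In particular, \eqref{chi} is well defined.

Take $t_0$ as in Lemma \ref{hankel}. Uniformly for $z\in E$, the function $H_z$ is analytic and bounded on the annulus and on the sets
\[
\{a_je^{\sigma_j(t)}:0<|t|\le t_0,\ |\arg t|\le\vartheta\}.
\]
By continuity, the same holds near the remaining closed arcs of $\T_\mu$, which miss $K$. So we may deform $\T_1$ into a contour made of the arcs $a_j\exp\sigma_j(\cC_\vartheta\cap\D_{t_0})$ and of curves lying in some $\D_{\mu_1}$, $\mu_1<\mu$. This gives
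\[
c_n(z)=\sum_{j=1}^J\frac{a_j^{n+1}}{2\pi i}\int_{\cC_\vartheta\cap\D_{t_0}}\frac{e^{(n+1)\sigma_j(t)}\sigma_j'(t)\,dt}{\cH_j(t)-\varphi(z)}+O(\mu_1^n).
\]
Now \eqref{expansion} follows from \eqref{pc} and Lemma \ref{hankel} with $x=n+1$. Its case $M=1$ gives (b).

Next fix $j$ and $z$, and let $\omega:=2\pi/\log\Lambda_j$. On a sector of opening greater than $\pi$ we have a uniformly convergent Fourier series $(\cH_j(t)-\varphi(z))^{-1}=\sum_{m\in\mathbb Z}C_mt^{-im\omega}$. Hankel's formula for $1/\Gamma$ yields
\[
\chi_{j,0}(x,z)=\varphi'(z)\sum_{m\ne0}\frac{C_m}{\Gamma(im\omega)}\,x^{im\omega}.
\]
There is no constant term, and some $C_m$ with $m\ne0$ is nonzero because $\cH_j$ is not constant. This proves the last assertion.

Finally assume (b). By \eqref{pc}, Lemma \ref{abel} applies to $\beta_n:=(n+1)\mu^{-n}c_n(z)$. Also,
\[
H_z'(w)=-w^{-2}\sum_{n\ge0}\beta_ne^{-n(s+i\theta)}+O(1),\qquad w=\mu e^{s+i\theta}.
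\]
Let $A:=\{\mu e^{i\theta_j}\}$. If \eqref{stolz} fails for every $\epsilon$, there are points $x_k\in K$ with $\mu-|x_k|<s_k:=\dist(x_k,A)/k$. Put $w_k:=(\mu+s_k)x_k/|x_k|$, so that $s_k\le d(w_k)\le2s_k$. For $\mu e^{s+i\theta}$ in $B_k:=B(w_k,d(w_k)/4)$ and $k$ large, we have
\[
s\asymp s_k,\qquad\min_j|e^{i\theta}-e^{i\theta_j}|\asymp ks_k.
\]
Lemmas \ref{abel} and \ref{reduce} give $s_k\sup_{B_k}h^\#\to0$. Hence $\int_{B_k}(h^\#)^2dA\to0$, contrary to Lemma \ref{osc}. So (a) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{subseq}]
We have $\chi_{1,0}(x,z)=\varphi'(z)I(x,\varphi(z))$, so the first claim follows from Lemma \ref{distinct}. Thus $q\mapsto f_q$ is a continuous injection of $\R/\mathbb Z$ into the space of analytic functions on $\Sigma_0^\circ$, and hence a homeomorphism onto its image. By \eqref{expansion},
\[
\sqrt n\,a_1^{-n-1}p_n=f_{q_n}+o(1),\qquad q_n:=\log_{\Lambda_1}n\bmod1,
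\]
locally uniformly. This gives the statement on subsequences.

Every $q$ is a limit point of $\{q_n\}$, because $\log n$ tends to infinity with increments tending to $0$. By Hurwitz's theorem, the zeros of every $f_q$ lie in $Z$. Conversely, if no $f_q$ vanishes at $z_0\in\Sigma_0^\circ$, then $|f_q|$ is bounded below near $z_0$ uniformly in $q$, so $z_0\notin Z$.

If $L_1$ is symmetric about $\R$, so is $K$. Then $a_1$ is real and the $p_n$ have real coefficients. For real $z\in\Sigma_0^\circ$, the continuous function $q\mapsto f_q(z)$ is therefore real. It has mean zero, so it vanishes somewhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
Let $\rho_0<1$ be the largest modulus of a finite pole of $\psi$. For $|w|,|v|>\rho_0$,
\[
\frac{\psi(w)-\psi(v)}{c\,(w-v)}=1-S(w,v),\qquad S(w,v):=\sum_{j,m\ge1}b_{j+m-1}w^{-j}v^{-m}.
\]
The function $\Theta(s):=S(s,1/s)$ is the left side of \eqref{mueq} with $s$ in place of $\mu$; that series diverges for $0<s\le\rho_0$. Pairing $(j,m)$ with $(m,j)$ shows that $\Theta'<0$ on $(\rho_0,1)$. We have $\Theta(1)=1-\psi'(1)/c<1$, since $\psi'$ is real and has no zero on $[1,\infty]$. Also $\Theta(s)\ge\sum_{k\geq1} b_ks^{1-k}\to\infty$ as $s\downarrow\rho_0$. So $\Theta=1$ has a unique solution $s_0\in(\rho_0,1)$.

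Let $J$ be the greatest common divisor in the statement, and let $A:=\{w:w^J=s_0^J\}$. For $w\in A$ we have $S(w,1/\overline w)=1$, so $F(w)=w$ and $A\subset K$. We claim that
\begin{equation}\label{outward}
|F(w)|>|w|\qquad\text{if }w\in V\setminus A\text{ and }|w|\ge s_0.
\end{equation}
Indeed, suppose that $w\in V$, $|w|\ge s_0$ and $|F(w)|\le|w|$. As $w$ is not a pole, $v:=1/\overline{F(w)}$ is finite, and $\psi(v)=\psi(w)$. Thus
\[
1=S(w,v)\le S(|w|,|v|)\le\Theta(|w|)\le1.
\]
It follows that $|w|=1/|v|=s_0$, and that $w^jv^m>0$ whenever $b_{j+m-1}>0$. Using some $b_k>0$ with $k\ge2$, we get $w/v>0$. Then $w^{k+1}>0$ whenever $k\geq1$ and $b_k>0$, so $w\in A$. This proves \eqref{outward}.

Applying \eqref{outward} to the points of $K$ of largest modulus, we obtain $\mu=s_0$ and $K\cap\T_\mu=A$. Combining \eqref{outward} with \eqref{solutions}, we obtain $\Sigma_0=G_1\setminus\psi(\Delta_\mu)$; compare \cite[Proposition 6]{DM}.

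The map $F$ commutes with complex conjugation and with rotation by $2\pi/J$, so it suffices to study $K$ near $\mu$. The analytic map $f:=\overline F$ fixes $\mu$ and preserves $K$, and $f^2=F^2$. Its multiplier at $\mu$ is $\lambda$, by the definition of $F$. Differentiating $S(w,1/f(w))=1$, we find
\[
\lambda=\frac{\sum j\,b_{j+m-1}\mu^{m-j}}{\sum m\,b_{j+m-1}\mu^{m-j}}>1,
\]
because the numerator exceeds the denominator by $-\mu\Theta'(\mu)$.

Let $t=\tau(w)$ be the Koenigs coordinate of $f$ with $\tau'(\mu)=1/\mu$. Near $\mu$, the disk $\overline\D_\mu$ is given by an inequality $\Re t\le\varrho(\Im t)$, with $\varrho(y)=O(y^2)$. By \eqref{outward}, $\lambda\varrho(y)>\varrho(\lambda y)$ for small $y\ne0$. So the sequence $\lambda^k\varrho(y/\lambda^k)$ increases strictly. Its limit is $0$, and hence $\varrho(y)<0$. Thus, for small $\epsilon$, the compact set $\tau(K)\cap\{\epsilon/\lambda\le|t|\le\epsilon\}$ lies in the open left half-plane. It therefore lies in a sector $|\arg(-t)|\le\theta$ with $\theta<\pi/2$. By invariance under $t\mapsto\lambda t$, all of $\tau(K)$ near $0$ lies in this sector. This proves \eqref{stolz}. In the proof of Proposition \ref{selfsim}(b) we may take $l=0$ and $q=2$, which gives the period $\lambda^2$.
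\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
All $O$-terms refer to $\delta\to0$, and they are uniform in $\alpha$ and in the number of iterations. On $|w|>1/2$ the difference quotients of $\psi$ are $1+O(\delta^3)$, so $\psi$ is the exterior map of an analytic Jordan curve close to $\T_1$. For $x\in\D_1\setminus\{0\}$, the equation $F(w)=x$ reads
\[
1=\delta^3\sum_{j=0}^2\frac{e^{i\gamma_j}\,\overline x}{(w-e_j)(1-e_j\overline x)}.
\]
By Rouch\'e's theorem it has one solution in each disk $B(e_j,2\delta^3)$. So $F$ has three univalent antianalytic inverse branches $T_j$ on $\D_1$, which depend real analytically on $\alpha$ and satisfy
\begin{equation}\label{branches}
T_j(x)=e_j+\delta^3e^{i\gamma_j}\overline x\,(1+O(\delta)),\qquad
\frac{\partial T_j}{\partial\overline x}=\delta^3e^{i\gamma_j}(1+O(\delta))\ \text{ on }\D_{1/2}.
\end{equation}
The set $V$ is the union of the sets $T_j(\D_1)$, and each of them meets $K$.

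Let $|z-(1-2i)\delta|<\delta^2$. Again by Rouch\'e's theorem, the four solutions of $\psi(w)=z$ are
\[
w_*=z+O(\delta^2),\qquad w_j=e_j+\frac{\delta^3e^{i\gamma_j}}{z-e_j}(1+O(\delta)),\quad j=0,1,2.
\]
In particular, $|w_0-e_0|\asymp\delta^2$ and $\arg(w_0-e_0)=-3\pi/4+\alpha+O(\delta)$. Let $a$ be a point of largest modulus in the compact set
\[
K\cup\bigcup_{k\text{ even}}F^{-k}(\psi^{-1}(z)).
\]
We claim that $x_k:=F^k(a)$ is defined for all $k$, and that $x_k\in T_{j_k}(\D_1)$, where $j_k=0$ for even $k$ and $j_k\in\{1,2\}$ for odd $k$.

The set $K$ has a point of modulus at least $3\delta-2\delta^3$. This exceeds $|w_0|$ and the moduli of all points within $O(\delta^2)$ of $e_1$, $e_2$ or $z$. So $j_0=0$.

Suppose that $k\ge1$ and that $j_0,\dots,j_{k-1}$ have been found. Put $\mathcal T_k:=T_{j_0}\circ\dots\circ T_{j_{k-1}}$, and let $\theta_k$ be the direction of the gradient of $\log|\mathcal T_k|$ at $0$. Since $\log\mathcal T_k$ is univalent in $\D_1$, the Koebe distortion theorem shows that on $\D_{4\delta}$ this gradient is constant up to a factor $1+O(\delta)$. As $\mathcal T_k(K)\subset K$ and $a=\mathcal T_k(x_k)$ has largest modulus, we get
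\begin{equation}\label{support}
\Re\big(e^{-i\theta_k}(x_k-x)\big)\ge-O(\delta)|x_k-x|,\qquad x\in K.
\end{equation}
With $\theta_0:=0$, the chain rule and \eqref{branches} give
\begin{equation}\label{turn}
\theta_{k}=\gamma_{j_{k-1}}-\theta_{k-1}+O(\delta).
\end{equation}
We prove the claim by induction, together with the bounds
\[
|\theta_k|\le\tfrac18\quad(k\text{ even}),\qquad|\theta_k-\tfrac\pi2|\le\tfrac15\quad(k\text{ odd}).
\]

Let $k$ be odd. By \eqref{turn}, $|\theta_k-\pi/2|\le\frac1{20}+\frac18+O(\delta)\le\frac15$. We have $x_k\in V$, since either $a\in K$ or $N(a)$ is even. If $j_k=0$, then for $x\in K$ near $e_1$ the difference $x_k-x$ has argument $-\pi/4+O(\delta)$, contrary to \eqref{support}. So $j_k\in\{1,2\}$. Taking $x$ near the other of the two points $e_1$, $e_2$ in \eqref{support}, we get
\[
\theta_k-\tfrac\pi2\le O(\delta)\ \text{ if }j_k=1,\qquad\theta_k-\tfrac\pi2\ge-O(\delta)\ \text{ if }j_k=2.
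\]
In both cases \eqref{turn} gives $|\theta_{k+1}|\le\frac1{10}+O(\delta)\le\frac18$.

Let $k\ge2$ be even, so that $x_k\in V\cup\psi^{-1}(z)$, and take $x\in K$ near $e_0$. If $x_k\notin T_0(\D_1)$, then either $x_k=w_0$, or $x_k$ is within $O(\delta^2)$ of $e_1$, $e_2$ or $z$. In each case $|\arg(x_k-x)|\ge\frac{3\pi}4-\frac1{20}-O(\delta)$, contrary to \eqref{support}. So $j_k=0$, and the claim is proved.

Consequently $a\in K$ and $|a|=\mu$. By \eqref{solutions}, $z\in\Sigma_0$. As $z$ ranges over a disk, $\Sigma_0^\circ\ne\emptyset$.

Suppose now that $K$ is nontangential. By Lemma \ref{corner} and the claim, some map
\[
T=T_0\circ T_{i_1}\circ\dots\circ T_0\circ T_{i_m},\qquad m\geq1,\quad i_1,\dots,i_m\in\{1,2\},
\]
has a positive multiplier at its unique fixed point. For a given word, this multiplier depends real analytically on $\alpha$, and by \eqref{branches} it equals
\[
\prod_{r=1}^m\delta^6e^{i(\gamma_0-\gamma_{i_r})}(1+O(\delta)).
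\]
As $\alpha$ crosses $[-\frac1{20},\frac1{20}]$, its argument changes by $m(\frac1{10}+O(\delta))\ne0$. It is therefore positive for only finitely many $\alpha$. There are countably many words, so $K$ is nontangential for at most countably many $\alpha$. The last statement follows from Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mean}]
Let $\mathcal A_s:=\{s<|w|<1\}$. Since $K\subset\D_s$, for $s<r<1$ the distance $d(re^{i\theta})$ lies between the maximum and the sum of $d(se^{i\theta})$ and $r-s$. Integrating in $r$, we get
\begin{equation}\label{geom}
\int_{\mathcal A_s}\frac{dA(w)}{d(w)^2}\asymp\int_0^{2\pi}\frac{d\theta}{d(se^{i\theta})}\ge c\log\frac1{s-\mu}\qquad\text{as }s\downarrow\mu,
\end{equation}
where the last inequality holds because $K$ meets $\T_\mu$. In particular, additive constants may be ignored in what follows.

By the upper bound of Lemma \ref{osc}, $\int_{\mathcal A_s}(h^\#)^2dA$ is at most a constant times the left side of \eqref{geom}. For the reverse inequality, let $w\in\mathcal A_s$ be close to $K$. Let $B_w$ be the disk of radius $d(w)/4$ that touches $\T_{|w|}$ from outside at $w$. It lies in $\mathcal A_s\cap B(w,d(w)/2)$, so $\int_{B_w}(h^\#)^2dA\ge c$. Multiply this inequality by $d(w)^{-2}$ and integrate in $w$. If $w'\in B_w$, then $d(w)\asymp d(w')$ and $|w-w'|\le d(w')$. So Fubini's theorem gives
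\[
\int_{\mathcal A_s}\frac{dA(w)}{d(w)^2}\le C\int_{\mathcal A_s}(h^\#)^2dA+O(1).
\]

On the other hand, by Lemma \ref{reduce} and Parseval's identity,
\[
\int_{\mathcal A_s}(h^\#)^2dA\asymp\int_{\mathcal A_s}|H_z'|^2dA=\pi\sum_{n\ge0}(n+1)|c_n(z)|^2s^{-2n-2}+O(1).
\]
By \eqref{pc}, the sequences $p_n(z)s^{-n}$ and $\sqrt{n+1}\,\varphi'(z)c_n(z)s^{-n}$ stay within bounded distance in $\ell^2$ as $s\downarrow\mu$. This proves the two-sided estimate. If we had $p_n(z)=o(\mu^n/\sqrt n)$, the series in the theorem would be $o(\log\frac1{s-\mu})$, contrary to \eqref{geom}.
\end{proof}

\end{document}
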